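\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\NCSym}{\mathsf{NCSym}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Grothendieck Hopf algebras and $\NCSym$]{Grothendieck Hopf algebras, nilCoxeter extensions of partition lattices and symmetric functions in noncommutative variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

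\begin{document}

\begin{abstract}
We extend the partition lattice algebras by nilpotent ideals so that induction, restriction and tensor product give the product, the coproduct and the internal coproduct of $\NCSym$, over the integers. There is one extension for each of the bases $\bp$, $\bx$ and $\bm$. The first uses ordinary Grothendieck groups and the other two use Euler characteristics of graded modules. We also prove that no tower with unital embeddings has $\NCSym$ as its ordinary Grothendieck Hopf algebra. This follows from a sharp bound: in a tower whose Grothendieck group is a Hopf algebra, if the first algebra has $s$ simple modules, then the $n$th has at most $s(s+1)^{n-1}$.
\end{abstract}

\maketitle

\section*{Introduction}

Several of the basic Hopf algebras of combinatorics record how modules are induced and restricted along a tower of algebras. The symmetric groups give the symmetric functions in this way. The $0$-Hecke algebras give the quasisymmetric functions and their dual \cite{KT}, and the $0$-Ariki--Koike--Shoji algebras give colored versions of these \cite{HNT}. Such a realization supplies a preferred basis and turns structure constants into multiplicities.

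This paper concerns the algebra $\NCSym$ of symmetric functions in noncommutative variables \cite{Wo,RS,BRRZ}. It has a product, a coproduct $\Delta$ that makes it a graded Hopf algebra, and an internal coproduct $\Delta^\odot$. Bergeron, Hohlweg, Rosas and Zabrocki \cite{BHRZ} asked whether this Hopf algebra comes from a tower of algebras. They realized two of the three operations, the product and $\Delta^\odot$. Their main theorem does this with the lattice algebras $(\kk\Pi_n,\wedge)$, whose embeddings do not preserve units, and it produces a new basis $\bx$. The algebras $(\kk\Pi_n,\vee)$ similarly give the monomial basis $\bm$, and a third family gives the power sum basis $\bp$. In these constructions restriction does not give $\Delta$, and it is not compatible with induction.

Later work approached the question from several sides. Bergeron and Li \cite{BL} gave axioms under which a tower, unital or not, yields dual Hopf algebras. Bergeron, Lam and Li \cite{BLL} proved that in the unital case the $n$th algebra has dimension $r^nn!$, where $r$ is the dimension of the first. This does not exclude $\NCSym$, since the Bell numbers are at most $n!$. Aguiar et al.\ \cite{Ag} realized the Hopf algebra $\NCSym$ on the superclass functions of the unitriangular groups over $\mathbb F_2$. They use a subspace of the class functions in place of the whole Grothendieck group, inflation in place of induction, and a sum of restrictions to many subgroups. More recently, Aliniaeifard and van Willigenburg \cite{AvW} expressed $\Delta(\bx_A)$ through sums of M\"obius values, answering the closing question of \cite{BHRZ}.

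We answer the original question in two parts. First, each of the three realizations in \cite{BHRZ} is the semisimple quotient of one that carries all three operations, with the same basis (Theorem~\ref{main}). For $\bp$ the algebras are ungraded and the embeddings are not unital. For $\bx$ and $\bm$ the algebras are graded and a shift of degree counts as a sign. For $\bm$ the embeddings are unital. Second, unital embeddings and ordinary Grothendieck groups cannot be had together. In any such tower the number of simple modules grows at most exponentially, and we find the best possible bound (Theorem~\ref{bound}). The bound also excludes the Hopf algebras of Malvenuto--Reutenauer, Loday--Ronco, Poirier--Reutenauer and Connes--Kreimer.

There are five sections. Section~\ref{sec:basis} fixes notation and states the two theorems. Section~\ref{sec:p} describes the extension by nilCoxeter algebras that is common to the three constructions, and treats $\bp$. Section~\ref{sec:x} treats $\bx$, and gives along the way a formula for $\Delta(\bx_A)$ without cancellation. Section~\ref{sec:m} treats $\bm$. The bound is proved in Section~\ref{sec:bound}, which is independent of the constructions.

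\section{$\NCSym$ and the bases $\bm$, $\bp$, $\bx$}\label{sec:basis}

Let $\Pi_n$ be the lattice of set partitions of $[n]=\{1,\dots,n\}$, where $A\le B$ means that $A$ refines $B$. We write $A\lessdot B$ for a cover, $\mu$ for the M\"obius function and $\one_n$ for the largest element. The rank $\rk A$ is $n$ minus the number of blocks. The symmetric group $S_n$ acts on $\Pi_n$ by lattice automorphisms.

For $B\in\Pi_k$ and $C\in\Pi_{n-k}$, the partition $B|C\in\Pi_n$ consists of the blocks of $B$ and the blocks of $C$ shifted by $k$. When $n$ is understood we put $X_k=\one_k|\one_{n-k}$. The map $(B,C)\mapsto B|C$ identifies $\Pi_k\times\Pi_{n-k}$ with $\{A:A\le X_k\}$. Let $W_k$ be the set of $w\in S_n$ such that $w^{-1}$ increases on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$.

We take $\NCSym$ over $\ZZ$. Its component of degree $n$ has the monomial basis $\{\bm_A\}_{A\in\Pi_n}$ and the two further bases
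\[
\bp_A=\sum_{B\ge A}\bm_B,\qquad \bx_A=\sum_{B\le A}\mu(B,A)\,\bp_B .
\]
The following formulas are in \cite[Sections 1 and 4]{BHRZ}. For $B\in\Pi_k$ and $C\in\Pi_{n-k}$,
\begin{equation}\label{prod}
\bm_B\bm_C=\sum_{A\wedge X_k=B|C}\bm_A,\qquad \bp_B\bp_C=\bp_{B|C},\qquad \bx_B\bx_C=\bx_{B|C}.
\end{equation}
The internal coproduct satisfies $\Delta^\odot(\bp_C)=\bp_C\otimes\bp_C$ and
\begin{equation}\label{inner}
\Delta^\odot(\bm_C)=\sum_{A\wedge B=C}\bm_A\otimes\bm_B,\qquad
\Delta^\odot(\bx_C)=\sum_{A\vee B=C}\bx_A\otimes\bx_B .
\end{equation}
For $\bb=\bm$ or $\bb=\bp$, the component of $\Delta$ in bidegree $(k,n-k)$ is
\begin{equation}\label{coprod}
\Delta_{k,n-k}(\bb_A)=\sum_{\substack{w\in W_k\\ wA=B|C}}\bb_B\otimes\bb_C .
\end{equation}
This is the usual sum over the ways to divide the blocks of $A$ into two groups. Indeed $wA\le X_k$ exactly when $w^{-1}([k])$ is a union of blocks, and then $w$ standardizes both groups.

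Let $\kk$ be any field. All algebras and modules are finite dimensional, and we assume that simple modules are absolutely simple. This is automatic if $\kk$ is algebraically closed, and it holds in all our constructions. It identifies the Grothendieck group of a tensor product of algebras with the tensor product of the Grothendieck groups.

A \emph{semi-tower} $\cA$ is a sequence of algebras $\cA_0=\kk,\cA_1,\cA_2,\dots$ with injective multiplicative linear maps
\[
\rho_{k,n-k}\colon\cA_k\otimes\cA_{n-k}\to\cA_n
\]
that form an associative product with unit $1\in\cA_0$. Put $\eps_k=\rho_{k,n-k}(1\otimes1)$. If every $\eps_k$ equals $1$, then $\cA$ is a \emph{tower}. Induction and restriction are the adjoint functors
\[
\Ind M=\cA_n\eps_k\otimes_{\cA_k\otimes\cA_{n-k}}M,\qquad \Res M=\eps_kM .
\]
Let $K_0(\cA)$ and $G_0(\cA)$ be the direct sums over $n$ of the Grothendieck groups of projective modules and of all modules. Induction and restriction define a product and a coproduct on $K_0(\cA)$ if restriction preserves projectives. They do so on $G_0(\cA)$ if induction is exact.

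A semi-tower is \emph{graded} if each $\cA_n$ is nonnegatively graded and the maps $\rho$ preserve degrees. We then define $K^\chi(\cA)$ and $G^\chi(\cA)$ in the same way from graded modules, with the added relation $[M\langle1\rangle]=-[M]$, where $\langle1\rangle$ raises degrees by one. If $\cA$ is concentrated in degree $0$, these are $K_0(\cA)$ and $G_0(\cA)$.

In our examples the simple modules $V_A$ lie in degree $0$ and are indexed by set partitions. Their classes form a basis of $G^\chi$, and the classes of their projective covers $P_A$ form the dual basis of $K^\chi$. An exact tensor product $\odot$ of $\cA_n$-modules will give a product on $G^\chi(\cA_n)$. As in \cite{BHRZ}, its transpose is the internal coproduct $\Delta^\odot$ of $K^\chi(\cA_n)$.

\begin{theo}\label{main}
For each $\bb\in\{\bp,\bx,\bm\}$ there is a graded semi-tower $\cA^{\bb}$, with an exact tensor product $\odot$ of graded $\cA^{\bb}_n$-modules, such that the following hold.
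\begin{enumerate}
\item[(i)] Induction is exact and restriction preserves projectives. The map
\[
F\colon K^\chi(\cA^{\bb})\to\NCSym,\qquad [P_A]\mapsto\bb_A,
\]
is an isomorphism of graded Hopf algebras over $\ZZ$, and it preserves $\Delta^\odot$.
\item[(ii)] Modulo their radicals, $\cA^{\bx}$, $\cA^{\bm}$ and $\cA^{\bp}$ are the semi-towers of Section~2, Section~3 and Remark~4.3 of \cite{BHRZ} respectively, with the same tensor products of simple modules.
\item[(iii)] $\cA^{\bp}$ is concentrated in degree $0$. Thus $K_0(\cA^{\bp})\cong\NCSym$. Moreover $G_0(\cA^{\bp})$ is the graded dual Hopf algebra.
\item[(iv)] $\cA^{\bm}$ is a tower.
\end{enumerate}
\end{theo}

Forgetting $\Delta$ in Theorem~\ref{main} gives back Theorems 2.6 and 3.5 of \cite{BHRZ}. Our second theorem shows that no construction has both of the properties (iii) and (iv).

\begin{theo}\label{bound}
Let $\cA$ be a semi-tower for which induction and restriction make at least one of $K_0(\cA)$ and $G_0(\cA)$ a bialgebra. Let $d_n$ be the number of simple $\cA_n$-modules, and put $s=d_1$. For $n\ge1$, the number of simple $\cA_n$-modules with nonzero restriction to $\cA_{n-1}\otimes\cA_1$ is at most
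\[
s\,(d_0+d_1+\dots+d_{n-1}).
\]
In particular, if $\cA$ is a tower, then $d_n\le s(s+1)^{n-1}$. For every $s\ge1$ there is a tower over $\mathbb C$ attaining this bound for all $n\ge1$.
\end{theo}

We prove Theorem~\ref{bound} in Section~\ref{sec:bound}. The next three sections prove Theorem~\ref{main}, one basis at a time.

\section{The Grothendieck Hopf algebra of the semi-tower $\cA^{\bp}$}\label{sec:p}

Restriction for $(\kk\Pi_n,\wedge)$ produces only the term $w=1$ of \eqref{coprod}. To obtain the other terms we adjoin permutations. We make them nilpotent, so that they create no new simple modules and identify no old ones.

The \emph{nilCoxeter algebra} $N_n$ has a basis $\{u_\sigma\}_{\sigma\in S_n}$. The product $u_\sigma u_\tau$ is $u_{\sigma\tau}$ if the Coxeter lengths satisfy $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$, and is $0$ otherwise. The tower of these algebras was studied by Khovanov \cite{Kh}.

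Call a graded semi-tower $R$ \emph{equivariant} if the following conditions hold.
\begin{itemize}
\item The degree $0$ part of $R_n$ has a basis of orthogonal idempotents $e_A$, for $A\in\Pi_n$.
\item $S_n$ acts on $R_n$ by graded automorphisms, with $\sigma(e_A)=e_{\sigma A}$.
\item Each $\rho_{k,n-k}$ commutes with the action of $S_k\times S_{n-k}$.
\end{itemize}
For such an $R$ let $\cA_n=R_n\#N_n=\bigoplus_\sigma R_nu_\sigma$, with $\deg u_\sigma=0$ and
\[
(ru_\sigma)(r'u_\tau)=r\,\sigma(r')\,u_\sigma u_\tau,\qquad
\rho(ru_\sigma\otimes r'u_\tau)=\rho(r\otimes r')\,u_{\sigma\times\tau}.
\]
The product is associative because $u_\sigma u_\tau$ is a multiple of $u_{\sigma\tau}$. The map $\rho$ is multiplicative by equivariance, and it is injective and associative because it is so on $R$. Hence $\cA$ is a graded semi-tower. It has the same idempotents $\eps_k$ as $R$, so it is a tower if $R$ is.

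The homogeneous elements $ru_\sigma$ with $\deg r+\ell(\sigma)>0$ span a nilpotent ideal with quotient $\bigoplus_A\kk e_A$. This ideal is therefore the radical. Up to shift, the graded simple modules are the one-dimensional modules $V_A$ on which $e_A$ acts as $1$, and the graded indecomposable projectives are the modules $P_A=\cA_ne_A$. In $G^\chi(\cA_n)$ we have
\begin{equation}\label{class}
[M]=\sum_A\chi(e_AM)\,[V_A],
\end{equation}
where $\chi$ is the alternating sum of the dimensions of the graded pieces.

For a polynomial $c(q)=\sum c_iq^i$ with nonnegative integer coefficients, write $c(q)\cdot M=\bigoplus_iM\langle i\rangle^{\oplus c_i}$.

\begin{lemm}\label{shuffle}
Let $R$ be equivariant, let $\cA_n=R_n\#N_n$, and fix $0\le k\le n$.
\begin{enumerate}
\item[(i)] If $\rho(e_B\otimes e_C)=\sum_{A\in I}e_A$, then $\Ind(P_B\otimes P_C)\cong\bigoplus_{A\in I}P_A$.
\item[(ii)] Suppose that for every $A\in\Pi_n$ there is an isomorphism of graded left $R_k\otimes R_{n-k}$-modules
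\[
\eps_kR_ne_A\cong\bigoplus_{B,C}c^A_{B,C}(q)\cdot(R_ke_B\otimes R_{n-k}e_C).
\]
Then
\[
\Res P_A\cong\bigoplus_{w\in W_k}\ \bigoplus_{B,C}c^{wA}_{B,C}(q)\cdot(P_B\otimes P_C).
\]
\item[(iii)] The analogue of \textup{(ii)} holds for the right modules $e_AR_n\eps_k$ and $e_A\cA_n\eps_k$. In particular, induction is exact if every $e_AR_n\eps_k$ is projective.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from $\Ind(P_B\otimes P_C)\cong\cA_n\,\rho(e_B\otimes e_C)$.

For (ii), put $R'=R_k\otimes R_{n-k}$ and $\cA'=\cA_k\otimes\cA_{n-k}$. The set $W_k$ consists of the shortest elements of the cosets $(S_k\times S_{n-k})w$. So each $\sigma\in S_n$ is uniquely $vw$ with $v\in S_k\times S_{n-k}$ and $w\in W_k$, and then $u_\sigma=u_vu_w$. Since $v$ fixes $\eps_k$ and $u_we_A=e_{wA}u_w$, we get
\[
\eps_k\cA_ne_A=\bigoplus_{w\in W_k}\ \bigoplus_{v}\ u_v\,(\eps_kR_ne_{wA})\,u_w .
\]
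Fix $w$ and consider the homomorphism of graded left $\cA'$-modules
\[
\cA'\otimes_{R'}\eps_kR_ne_{wA}\to\eps_k\cA_ne_A,\qquad a\otimes y\mapsto\rho(a)\,y\,u_w .
\]
The $u_v$ form a basis of $\cA'$ as a right $R'$-module, and $u_vyu_w=v(y)u_{vw}$. Hence this map is an isomorphism onto the summand indexed by $w$. Finally, $\cA'\otimes_{R'}(R_ke_B\otimes R_{n-k}e_C)\cong P_B\otimes P_C$, which proves (ii).

For (iii), apply the same argument to
\[
e_A\cA_n\eps_k=\bigoplus_{w\in W_k}\ \bigoplus_v\ u_{w^{-1}}\,(e_{wA}R_n\eps_k)\,u_v .\qedhere
\]
\end{proof}

The decomposition by shuffles in this proof is of the kind used for quiver Hecke algebras, whose embeddings also fail to preserve units \cite{KL}. On Grothendieck groups, the passage from $R$ to $\cA$ plays the role of the Fock functor of Aguiar and Mahajan \cite{AM}.

The simplest equivariant semi-tower is
\[
R_n=\bigoplus_{A\in\Pi_n}\kk e_A,\qquad \rho(e_B\otimes e_C)=e_{B|C}.
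\]
This is the semi-tower in \cite[Remark 4.3]{BHRZ}. It is also the semi-tower $(\kk\Pi_n,\wedge)$ written in its basis of primitive idempotents \cite[Section 2]{BHRZ}. Define $\cA^{\bp}_n=R_n\#N_n$.

\begin{proof}[Proof of Theorem~\ref{main} for $\bp$]
By Lemma~\ref{shuffle}(i), $\Ind(P_B\otimes P_C)\cong P_{B|C}$. Here $\eps_k=\sum_{A\le X_k}e_A$. So $\eps_kR_ne_A=e_AR_n\eps_k$ is $\kk e_{B|C}$ if $A=B|C$, and is $0$ if $A\not\le X_k$. The lemma gives
\begin{equation}\label{resp}
\Res P_A\cong\bigoplus_{\substack{w\in W_k\\ wA=B|C}}P_B\otimes P_C,\qquad
e_A\cA^{\bp}_n\eps_k\cong\bigoplus_{\substack{w\in W_k\\ wA=B|C}}e_B\cA^{\bp}_k\otimes e_C\cA^{\bp}_{n-k}.
\end{equation}
By \eqref{prod} and \eqref{coprod}, the bijection $F$ preserves the product and the coproduct. Thus $K_0(\cA^{\bp})$ is a Hopf algebra isomorphic to $\NCSym$.

By the second formula in \eqref{resp}, induction is exact, and the multiplicity of $V_A$ in $\Ind(V_B\otimes V_C)$ is the number of $w\in W_k$ with $wA=B|C$. Also, $\Res V_A$ is $V_B\otimes V_C$ if $A=B|C$, and is $0$ if $A\not\le X_k$. So $G_0(\cA^{\bp})$ is the graded dual of $K_0(\cA^{\bp})$.

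For modules $M$ and $M'$, put $M\odot M'=\bigoplus_Ae_AM\otimes e_AM'$. Let $e_A$ project onto the summand indexed by $A$, and let $u_\sigma$ act as $u_\sigma\otimes u_\sigma$. These operators multiply as in $N_n$, and $u_\sigma\otimes u_\sigma$ sends the summand $A$ into the summand $\sigma A$. So $M\odot M'$ is a module, and $\odot$ is exact in each variable. We have $V_A\odot V_A=V_A$, and $V_A\odot V_B=0$ for $A\ne B$. Therefore $\Delta^\odot[P_C]=[P_C]\otimes[P_C]$, as required.
\end{proof}

\begin{rema}
The proof shows that $\cA^{\bp}$ satisfies the axioms of Bergeron and Li in their non-unital form \cite[Section 3.6]{BL}. The dimension of $\cA^{\bp}_n$ is $|\Pi_n|\,n!$. One may view it as a nilCoxeter analogue of the algebra of braids and ties of Aicardi and Juyumaya, which has the same dimension \cite{RH}.
\end{rema}

\section{The Grothendieck Hopf algebra of the semi-tower $\cA^{\bx}$}\label{sec:x}

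We now lift the Frobenius map in the main theorem of \cite{BHRZ}. Since $\Delta_{1,1}(\bx_{\{12\}})=-2\,\bx_{\{1\}}\otimes\bx_{\{1\}}$, we need a source of signs. The rank function of $\Pi_n$ will provide it.

Consider the quiver with vertex idempotents $e_A$, for $A\in\Pi_n$, and one arrow $a_{B,A}=e_Ba_{B,A}e_A$ of degree $1$ for each cover $B\lessdot A$. Let $L_n$ be its path algebra modulo the relations
\begin{equation}\label{rel}
\sum_{B:\ C\lessdot B\lessdot A}a_{C,B}\,a_{B,A}=0\qquad(C<A,\ \rk A-\rk C=2).
\end{equation}
With $\partial=\sum a_{B,A}$, these relations say that $\partial^2=0$. Up to the choice of sides, $L_n$ is the Koszul dual of the incidence algebra of $\Pi_n$; see \cite{Po}. The group $S_n$ acts by $\sigma(a_{B,A})=a_{\sigma B,\sigma A}$, and it fixes $\partial$. Put $\eps_k=\sum_{A\le X_k}e_A$.

\begin{lemm}\label{corner}
The assignments $e_B\otimes e_C\mapsto e_{B|C}$ and
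\[
a_{B',B}\otimes e_C\mapsto a_{B'|C,\,B|C},\qquad
e_B\otimes a_{C',C}\mapsto(-1)^{\rk B}\,a_{B|C',\,B|C}
\]
define an isomorphism $\rho\colon L_k\otimes L_{n-k}\to\eps_kL_n\eps_k$. With these maps, $L$ is an equivariant semi-tower.
\end{lemm}

\begin{proof}
The space $e_CL_ne_A$ involves only paths and relations inside the interval $[C,A]$. Hence $\eps_kL_n\eps_k$ is presented by the part of the quiver below $X_k$, with the relations \eqref{rel} that lie there. This part is the Hasse diagram of $\Pi_k\times\Pi_{n-k}$.

The algebra $L_k\otimes L_{n-k}$ is presented by the same quiver, also with one relation for each interval of length two. If the interval lies in the direction of one factor, the relation is \eqref{rel} for that factor, and it is unaffected by the signs. Otherwise the interval is a square coming from covers $B'\lessdot B$ and $C'\lessdot C$, and the relation says that its two paths are equal. These paths receive the opposite signs $(-1)^{\rk B}$ and $(-1)^{\rk B'}$, so the relation becomes \eqref{rel}. Thus $\rho$ is an isomorphism.

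Associativity and equivariance can be checked on generators. They follow from $\rk(B|C)=\rk B+\rk C$ and $\rk(\sigma B)=\rk B$.
\end{proof}

Define $\cA^{\bx}_n=L_n\#N_n$. To restrict its projective modules we need a basis of $L_n$ adapted to $k$.

Call a pair $\{i,j\}\subseteq[n]$ \emph{crossing} if $i\le k<j$. Fix a total order on pairs in which the crossing pairs come first. Label a cover $D\lessdot D'$ by the least pair that lies in a block of $D'$ but in no block of $D$. A saturated chain is \emph{falling} if its labels decrease from bottom to top. Chains of length $0$ and $1$ are falling.

We use two standard facts of poset topology. First, for any order on the atoms of a geometric lattice, labelling a cover by the least atom below its top and not below its bottom is an EL-labelling \cite{Bj}. Second, in an EL-labelled graded interval $[C,A]$ of length $r\ge2$, the falling maximal chains give a basis of the top reduced cohomology of the open interval, and their number is $(-1)^r\mu(C,A)$; see \cite{BW} and \cite[Theorem 3.2.4]{Wa}.

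A maximal chain $\gamma$ of $[C,A]$ determines a path $a_\gamma\in e_CL_ne_A$. These paths span $e_CL_ne_A$. The defining relations among them are obtained by deleting one interior element from a maximal chain and summing over all ways to fill the gap. Up to an overall sign in each relation, these are the coboundary relations of the order complex. So $e_CL_ne_A$ is the top cohomology just mentioned. Including the trivial cases $r=0,1$, we obtain
\begin{equation}\label{basis}
\begin{gathered}
\{a_\gamma:\gamma\text{ a falling chain from $C$ to $A$}\}\text{ is a basis of }e_CL_ne_A,\\
\dim e_CL_ne_A=(-1)^{\rk A-\rk C}\mu(C,A).
\end{gathered}
\end{equation}
Here $\mu(C,A)=0$ when $C\not\le A$.

For $D\le X_k$, let $f_k(D,A)$ be the number of falling chains from $D$ to $A$ in which $D$ is the only element less than or equal to $X_k$.

\begin{lemm}\label{free}
As a graded left $L_k\otimes L_{n-k}$-module,
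\[
\eps_kL_ne_A\cong\bigoplus_{B,C}f_k(B|C,A)\,q^{\rk A-\rk B-\rk C}\cdot(L_ke_B\otimes L_{n-k}e_C).
\]
Moreover, for every $E\le X_k$,
\begin{equation}\label{mobius}
\mu(E,A)=\sum_{D\le X_k}(-1)^{\rk A-\rk D}f_k(D,A)\,\mu(E,D).
\end{equation}
\end{lemm}

\begin{proof}
Let $E\le X_k$. Cut a falling chain from $E$ to $A$ at its last element $D\le X_k$. This gives a falling chain $\gamma$ from $E$ to $D$ and a chain $\gamma'$ counted by $f_k(D,A)$.

Conversely, we claim that the concatenation of any such $\gamma$ and $\gamma'$ is falling. We may assume that both have positive length. The last cover of $\gamma$ lies below $X_k$, so its label is not crossing. The first cover $D\lessdot D'$ of $\gamma'$ has $D\le X_k$ and $D'\not\le X_k$. Some crossing pair therefore lies in a block of $D'$ and in no block of $D$, so the label of this cover is crossing. The labels thus decrease at $D$, which proves the claim.

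Now consider the homomorphism of left $\eps_kL_n\eps_k$-modules
\[
\bigoplus_{D\le X_k}\ \bigoplus_{\gamma'}\ (\eps_kL_ne_D)\langle\rk A-\rk D\rangle\longrightarrow\eps_kL_ne_A,
\]
given on the summand indexed by $\gamma'$ by $y\mapsto ya_{\gamma'}$. By \eqref{basis} and the bijection above, it sends a basis to a basis. Lemma~\ref{corner} identifies $\eps_kL_ne_{B|C}$ with $L_ke_B\otimes L_{n-k}e_C$, and the first assertion follows. Multiplying both sides by $e_E$ and comparing dimensions gives \eqref{mobius}.
\end{proof}

The same numbers give the coproduct of $\bx_A$.

\begin{lemm}\label{xcoprod}
For $A\in\Pi_n$,
\[
\Delta_{k,n-k}(\bx_A)=\sum_{B,C}(-1)^{\rk A-\rk B-\rk C}\Big(\sum_{w\in W_k}f_k(B|C,wA)\Big)\,\bx_B\otimes\bx_C .
\]
\end{lemm}

\begin{proof}
Define a linear map $\theta$ by $\theta(\bp_{B|C})=\bp_B\otimes\bp_C$, and $\theta(\bp_E)=0$ for $E\not\le X_k$. The M\"obius function of a product of posets is multiplicative, so $\theta(\bx_{B|C})=\bx_B\otimes\bx_C$.

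Equation \eqref{coprod} reads $\Delta_{k,n-k}(\bp_E)=\sum_{w\in W_k}\theta(\bp_{wE})$. Since $\mu$ is invariant under $S_n$, it follows that
\[
\Delta_{k,n-k}(\bx_A)=\sum_{w\in W_k}\theta(\bx_{wA}).
\]
By \eqref{mobius}, for every $A$ we have
\[
\theta(\bx_A)=\sum_{E\le X_k}\mu(E,A)\,\theta(\bp_E)=\sum_{D\le X_k}(-1)^{\rk A-\rk D}f_k(D,A)\,\theta(\bx_D).
\]
Apply this to each $wA$ and sum.
\end{proof}

Aliniaeifard and van Willigenburg \cite[Section 3]{AvW} wrote these coefficients as sums of M\"obius values of both signs. Lemma~\ref{xcoprod} has no cancellation, and Lemmas~\ref{shuffle} and~\ref{free} identify the absolute values of the coefficients with multiplicities of projective modules.

\begin{exem}
We separate blocks by dots. Take $A=\{123\}$ and $k=2$, and order the pairs by $13<23<12$. There is one falling chain from $\{12.3\}$ to $A$. There is one falling chain from $\{1.2.3\}$ to $A$ that leaves the interval below $X_2$ at once, namely the chain through $\{1.23\}$. All three elements of $W_2$ fix $A$, so
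\[
\Delta_{2,1}(\bx_{\{123\}})=-3\,\bx_{\{12\}}\otimes\bx_{\{1\}}+3\,\bx_{\{1.2\}}\otimes\bx_{\{1\}} .
\]
\end{exem}

\begin{proof}[Proof of Theorem~\ref{main} for $\bx$]
Lemma~\ref{shuffle}(i) gives $\Ind(P_B\otimes P_C)\cong P_{B|C}$, so $F$ is multiplicative. By Lemmas~\ref{shuffle}(ii) and~\ref{free}, restriction preserves projectives. Setting $q=-1$ in the resulting decomposition gives the formula of Lemma~\ref{xcoprod}, so $F$ preserves $\Delta$.

The right module $e_AL_n\eps_k$ is zero if $A\not\le X_k$. Otherwise it is a direct summand of $\eps_kL_n\eps_k$. Induction is therefore exact, by Lemma~\ref{shuffle}(iii). Modulo the radical we have the idempotents $e_A$ with $\rho(e_B\otimes e_C)=e_{B|C}$, which is the semi-tower $(\kk\Pi_n,\wedge)$.

It remains to construct $\odot$. A graded $\cA^{\bx}_n$-module is a graded space $M=\bigoplus_Ae_AM$ with the following data.
\begin{itemize}
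\item An operator $\partial$ of degree $1$, with $\partial^2=0$, that maps $e_AM$ into $\bigoplus_{B\lessdot A}e_BM$.
\item An action of $N_n$ in degree $0$ that commutes with $\partial$, such that $u_\sigma$ maps $e_AM$ into $e_{\sigma A}M$.
\end{itemize}
Given two such modules, let $M\odot M'$ be the graded space $M\otimes M'$, with
\[
e_C(M\odot M')=\bigoplus_{A\vee B=C}e_AM\otimes e_BM' .
\]
Let $u_\sigma$ act as $u_\sigma\otimes u_\sigma$. This sends the component $C$ into the component $\sigma C$. The operator
\[
\delta(y\otimes y')=\partial y\otimes y'+(-1)^{\deg y}\,y\otimes\partial y'
\]
has square zero and commutes with each $u_\sigma\otimes u_\sigma$.

If $A'\lessdot A$, then $A$ arises from $A'$ by merging two blocks, so $A\vee B$ either equals or covers $A'\vee B$. Hence $\delta=\delta_0+\delta_1$, where $\delta_0$ preserves each component $C$ and $\delta_1$ sends it into the components covered by $C$. The part of $\delta^2$ that lowers the rank of $C$ by two is $\delta_1^2$, so $\delta_1^2=0$. Since $u_\sigma\otimes u_\sigma$ preserves the rank of $C$, it commutes with $\delta_1$. Letting $\partial$ act as $\delta_1$ therefore makes $M\odot M'$ a graded module.

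This construction is exact in each variable. By \eqref{class} it induces a product on $G^\chi(\cA^{\bx}_n)$, and $V_A\odot V_B=V_{A\vee B}$ as in \cite{BHRZ}. Its transpose agrees with $\Delta^\odot(\bx_C)$ in \eqref{inner}.
\end{proof}

\begin{rema}
The grading is needed only for the signs. Setting $q=1$ in Lemma~\ref{free} shows that the ordinary group $K_0(\cA^{\bx})$ is also isomorphic to $\NCSym$ as a Hopf algebra, through $[P_A]\mapsto(-1)^{\rk A}\bx_A$. The right projective modules of $\cA^{\bx}$ restrict as in \eqref{resp}. So, unlike $\cA^{\bp}$, this semi-tower does not satisfy the left--right symmetry axiom (4) of \cite{BL}.
\end{rema}

\section{The Grothendieck Hopf algebra of the tower $\cA^{\bm}$}\label{sec:m}

In a tower no module restricts to zero, whereas $\Delta_{1,1}(\bm_{\{12\}})=0$. We arrange for the unwanted terms to cancel in the Euler characteristic.

For $A\in\Pi_n$, let $E_A$ be the commutative algebra with one generator $\xi_{ij}$ of degree $1$ for each pair $\{i,j\}$ contained in a block of $A$, subject to the relations $\xi_{ij}^2=0$. Then $E_{A'}\subseteq E_A$ whenever $A'\le A$, and shifting indices identifies $E_B\otimes E_C$ with $E_{B|C}$.

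Let $T_n=\prod_{A\in\Pi_n}E_A$, and let $e_A$ be the unit of the factor $E_A$. A permutation $\sigma$ maps $E_A$ to $E_{\sigma A}$ by relabelling the generators. Define $\rho$ on $E_B\otimes E_C$ to be the diagonal inclusion
\[
E_{B|C}\longrightarrow\prod_{A:\ A\wedge X_k=B|C}E_A .
\]
Every $A\in\Pi_n$ occurs for exactly one pair $(B,C)$, so $\rho$ is a unital algebra homomorphism. It is injective because $A=B|C$ occurs, and it commutes with $S_k\times S_{n-k}$. Both ways of applying $\rho$ to $E_B\otimes E_C\otimes E_D$ give the diagonal inclusion into those $E_A$ for which $A$ restricts to $B$, $C$ and $D$ on the three consecutive intervals. Thus $T$ is an equivariant tower. Define $\cA^{\bm}_n=T_n\#N_n$.

\begin{proof}[Proof of Theorem~\ref{main} for $\bm$]
Since $T$ is a tower, so is $\cA^{\bm}$. We have
\[
\rho(e_B\otimes e_C)=\sum_{A\wedge X_k=B|C}e_A .
\]
This is the embedding of the tower $(\kk\Pi_n,\vee)$, written in its primitive idempotents \cite[Section 3]{BHRZ}. By Lemma~\ref{shuffle}(i) and \eqref{prod}, $F$ is multiplicative.

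Let $\kappa(A)$ be the number of pairs $i\le k<j$ that lie in a block of $A$. The algebra $T_k\otimes T_{n-k}$ acts on $T_ne_A=E_A$ through its factor $E_{A\wedge X_k}$. Over this factor $E_A$ is free, and a basis is given by the squarefree monomials in the $\kappa(A)$ remaining generators. The same holds on the right, so induction is exact. Lemma~\ref{shuffle}(ii) gives
\[
\Res P_A\cong\bigoplus_{\substack{w\in W_k\\ (wA)\wedge X_k=B|C}}(1+q)^{\kappa(wA)}\cdot(P_B\otimes P_C).
\]
At $q=-1$ only the terms with $\kappa(wA)=0$ survive, and this condition means that $wA=B|C$. We recover \eqref{coprod}, so $F$ preserves $\Delta$.

Finally, let $M\odot M'$ be the graded space $M\otimes M'$, with
\[
e_C(M\odot M')=\bigoplus_{A\wedge B=C}e_AM\otimes e_BM' .
\]
On the summand $e_AM\otimes e_BM'$, let $E_C$ act on the first factor through the inclusion $E_C\subseteq E_A$. Let $u_\sigma$ act as $u_\sigma\otimes u_\sigma$. The inclusions commute with relabelling, so the relation $u_\sigma t=\sigma(t)u_\sigma$ holds for $t\in T_n$. Hence $M\odot M'$ is a graded module. The construction is exact in each variable, and $V_A\odot V_B=V_{A\wedge B}$. By \eqref{class} and \eqref{inner}, $F$ preserves $\Delta^\odot$.
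\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The number of simple modules in a tower}\label{sec:bound}

We prove Theorem~\ref{bound} by estimating the trace of $\Ind\circ\Res$ in two ways. The first lemma uses the commutation relation of dual graded graphs \cite{St,Fo}, which also underlies the dimension theorem of \cite{BLL}. The second lemma uses the adjunction between induction and restriction, and it is this comparison that yields the exponential bound.

\begin{lemm}\label{trace}
Let $H=\bigoplus_{n\ge0}H_n$ be a graded connected bialgebra over $\ZZ$, with $H_n$ free of finite rank $d_n$. For $n\ge1$, let $\Phi_n\colon H_n\to H_n$ be $\Delta_{n-1,1}$ followed by the product. Then
\[
\tr\Phi_n=d_1(d_0+\dots+d_{n-1}).
\]
\end{lemm}

\begin{proof}
Let $b_1,\dots,b_s$ be a basis of $H_1$, so that $s=d_1$. Define $U_i(h)=hb_i$. Define $D_i$ by $D_i=0$ on $H_0$ and
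\[
\Delta_{n-1,1}(h)=\sum_iD_i(h)\otimes b_i\qquad(h\in H_n,\ n\ge1).
\]
Then $\Phi_n=\sum_iU_iD_i$ on $H_n$, and we put $\Phi_0=0$. Each $b_i$ is primitive, so
\[
\Delta(hb_i)=\Delta(h)(b_i\otimes1+1\otimes b_i).
\]
Taking the coefficient of $b_i$ in the second factor gives $D_iU_i=U_iD_i+\mathrm{Id}$. Hence
\[
\tr\Phi_n=\sum_i\tr\big(U_iD_i|_{H_n}\big)=\sum_i\tr\big(D_iU_i|_{H_{n-1}}\big)=\tr\Phi_{n-1}+s\,d_{n-1}.
\]
The formula follows by induction.
\end{proof}

\begin{lemm}\label{diagonal}
Let $\cA$ be a semi-tower, and take $\Ind$ and $\Res$ with respect to $\cA_{n-1}\otimes\cA_1$. Let $V$ be a simple $\cA_n$-module with $\Res V\ne0$, and let $P$ be its projective cover. Then $V$ is a quotient of $\Ind\Res V$, and $P$ is a direct summand of $\Ind\Res P$.
\end{lemm}

\begin{proof}
Put $\eps=\eps_{n-1}$. For any module $M$, the multiplication map
\[
\Ind\Res M=\cA_n\eps\otimes_{\cA_{n-1}\otimes\cA_1}\eps M\longrightarrow M
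\]
has image $\cA_n\eps M$. For $M=V$ this image is nonzero, so it equals $V$. For $M=P$ the image maps onto $\cA_n\eps V=V$. It is therefore not contained in the unique maximal submodule of $P$, so it equals $P$. A surjection onto a projective module splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $H$ be whichever of $K_0(\cA)$ and $G_0(\cA)$ is assumed to be a bialgebra. Use the basis of indecomposable projectives in the first case and the basis of simple modules in the second. The operator $\Phi_n$ is $[M]\mapsto[\Ind\Res M]$, so its matrix has nonnegative entries. By Lemma~\ref{diagonal}, each simple module with nonzero restriction accounts for a diagonal entry that is at least $1$. The number of such modules is thus at most $\tr\Phi_n$, and Lemma~\ref{trace} gives the first assertion.

In a tower every simple module has nonzero restriction. Writing $t_n=d_0+\dots+d_n$, we get $d_n\le s\,t_{n-1}$, and so $t_n\le(s+1)t_{n-1}$. Since $t_0=1$, it follows that $d_n\le s(s+1)^{n-1}$.

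For sharpness we use the $0$-Ariki--Koike--Shoji algebras with $s$ colors. Hivert, Novelli and Thibon \cite[Section 3]{HNT} showed that the $n$th of these algebras has exactly $s(s+1)^{n-1}$ simple modules. They also showed that $G_0$ of this tower is the Hopf algebra dual to the Mantaci--Reutenauer algebra. For $s=1$ these are the $0$-Hecke algebras.
\end{proof}

\begin{coro}\label{nogo}
Even after extension of scalars to a field, none of the following graded Hopf algebras, and none of their graded duals, is isomorphic to the Grothendieck Hopf algebra $K_0(\cA)$ or $G_0(\cA)$ of a tower:
\begin{itemize}
\item $\NCSym$;
\item the Malvenuto--Reutenauer algebra of permutations;
\item the Loday--Ronco algebra of planar binary trees;
\item the Poirier--Reutenauer algebra of standard tableaux;
\item the Connes--Kreimer algebra of rooted forests.
\end{itemize}
\end{coro}

\begin{proof}
Each has $d_1=1$, so a tower would force $d_3\le4$ and $d_4\le8$. The first three have $d_3=5$, $6$ and $5$. The last two have $d_4=10$ and $9$.
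\end{proof}

\begin{rema}
For towers with $\dim\cA_1=1$, Bergeron, Lam and Li \cite{BLL} conjectured that the only Grothendieck Hopf algebras are those of the Hecke, $0$-Hecke and nilCoxeter algebras. Their conjecture predicts $d_n\le2^{n-1}$. Theorem~\ref{bound} proves this consequence, under the weaker assumption that $\cA_1$ has one simple module. It does not prove the conjecture.
\end{rema}

\begin{rema}
We summarize the three realizations.
\[
\begin{array}{c|c|c|c|c}
\text{basis}&\text{algebra}&\text{group}&\text{unital}&V_A\odot V_B\\ \hline
\bp&R_n\#N_n&K_0&\text{no}&\delta_{A,B}V_A\\
\bx&L_n\#N_n&K^\chi&\text{no}&V_{A\vee B}\\
\bm&T_n\#N_n&K^\chi&\text{yes}&V_{A\wedge B}
\end{array}
\]
The first row cannot be made unital, by Corollary~\ref{nogo}. In the other two rows, no semi-tower allows $K^\chi$ to be replaced by $K_0$ with the same basis. For $\bx$ this is because $\Delta(\bx_{\{12\}})$ has a negative coefficient. For $\bm$, the product formula \eqref{prod} would make $P_{\{12\}}$ a summand of $\Ind(P_{\{1\}}\otimes P_{\{1\}})$. By adjunction we would have $\Res P_{\{12\}}\ne0$, whereas $\Delta_{1,1}(\bm_{\{12\}})=0$.
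\end{rema}

\end{document}
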